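# Area-Universality of a Triangulation Depends on Its Outer Face

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plane graph is area-universal if its inner faces can be given any prescribed areas in a straight-line drawing. Kleist asked whether this is a property of the planar graph or of its embedding. We show that it depends on the embedding, even for a 4-connected triangulation with nine vertices. With one outer face every assignment of areas can be realized, and with another an open set of assignments cannot. We also give arbitrarily large 3-connected planar graphs that are area-universal for exactly one choice of outer face. Both results rest on counting the faces that cover a point. This count shows that solutions of the area equations are embedded, and that a convex boundary confines them.

## 1 Introduction

Every plane graph can be drawn with straight edges. In applications such as cartograms, one also wants each face to have a prescribed area. A plane graph for which this is always possible is called *area-universal*.

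Several classes are known to have this property, among them plane cubic graphs [9], plane 3-trees [1], and various families of quadrangulations [5]. In the other direction, Ringel [8] showed that the octahedron is not area-universal. Kleist [6] extended this to all Eulerian triangulations other than the triangle.

For triangulations, Kleist [7] also gave a sufficient criterion, which applies when the area equations reduce to a single rational equation of odd degree. She proved that if the criterion holds for one embedding, then *every* embedding of the same graph is area-universal. Being Eulerian does not depend on the embedding either. She took her theorem as a possible indication of a general fact, and posed the following as the first open problem of [7]:

> Is area-universality a property of plane or planar graphs?

To our knowledge, the question has remained open. We show that area-universality depends on the embedding, even for triangulations, where the only choice is that of the outer face (Thm. 6.1). Triangulations with at most ten vertices were examined in theses cited in [7], which we have not consulted, so the negative half of our example (Thm. 4.1) may have been observed there.

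Our starting point is the argument by which Canas and Gortler [2] prove that the dual of an orphan-free anisotropic Voronoi diagram is embedded. They use a local condition on each face, an empty circum-ellipse, to rule out folds. They then count the faces that cover a point, and conclude that the convex hull is covered exactly once. Here the local condition is an area equation. The same count shows that solutions cannot escape to infinity, so that the area equations have a topological degree. That degree turns out to depend on the outer face.

That consistently oriented faces give a planar drawing is also used in [7]. The device of prescribing zero areas to force collinearities is taken from [6].

## 2 Setup

For points $p,q,r\in\mathbb R^2$, write $[p,q,r]=(q-p)\times(r-p)$. We call this the *area* of the oriented triangle. It is twice the usual signed area, which makes no difference to area-universality.

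A *placement* of a plane graph assigns a point to each vertex. We list inner faces counterclockwise, so that each has a signed area in every placement. A *drawing* is a placement whose straight edges form an embedding equivalent to the given one.

Following [7], a nonnegative assignment of areas to the inner faces is *realizable* if it is attained by a drawing or by a limit of drawings. The plane graph is *area-universal* if every nonnegative assignment is realizable. Our results also hold if one allows only positive areas and true drawings.

For a triangulation, an affine map lets us fix the outer face to be the triangle $\Delta$ with corners $(0,0),(1,0),(0,1)$. The areas of the inner faces then sum to $1$ in every placement. We use two lemmas, proved in Appendix A.

**Lemma 2.1 (Face count).** *Consider a placement of a triangulated disc in which all faces have nonnegative area.*

1. *If the boundary is $\Delta$, then every face of positive area lies in $\Delta$.*
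2. *If the boundary is a simple polygon and all faces have positive area, then the placement is a drawing.*

**Lemma 2.2.** *For a plane triangulation, the set of realizable assignments of total area $1$ is closed.*

**The graph $F$.** Take a triangular prism with top $abc$, bottom $a'b'c'$, and vertical edges $aa',bb',cc'$. Add a vertex in each of the three squares, joined to its four corners. Call these vertices $z,x,y$, for the squares containing $ab,bc,ca$ respectively.

The result $F$ is the triaugmented triangular prism. It is a triangulation with nine vertices and no separating triangle, so it is 4-connected. Its fourteen faces, consistently oriented, are:

| Type | Faces |
|---|---|
| bases | $(a,b,c)$, $(b',a',c')$ |
| caps | $(z,b,a)$, $(z,a',b')$, $(x,c,b)$, $(x,b',c')$, $(y,a,c)$, $(y,c',a')$ |
| sides | $(z,a,a')$, $(z,b',b)$, $(x,b,b')$, $(x,c',c)$, $(y,c,c')$, $(y,a',a)$ |

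The symmetries of the prism act transitively on the faces of each type. Only the type of the outer face therefore matters.

## 3 Summary of Results and Outline

We prove that: 1) *$F$ is area-universal if its outer face is a side, and is not if its outer face is a cap* (Thm. 6.1), and 2) *there are arbitrarily large 3-connected planar graphs that are area-universal for exactly one outer face* (Thm. 6.3).

We begin with a cap outside, where we exhibit an assignment that cannot be realized (Sec. 4). We then put a side outside, and show that the map from placements to areas has degree $\pm2$ (Sec. 5). Finally, we allow a non-convex boundary. Solutions are then still embedded but no longer confined, and this gives the second result (Sec. 6).

## 4 The Nine-Vertex Triangulation (Part I: a cap outside)

In this section the outer face is the cap $(z,b,a)$, with $z=(0,0)$, $a=(1,0)$ and $b=(0,1)$.

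**Theorem 4.1.** *Assign area $1/5$ to each of the five inner caps, and area $0$ to all sides and bases. This assignment is not realizable, and neither is any assignment sufficiently close to it.*

*Proof.* Suppose that a placement has these areas. Every vertex lies on an inner cap, so by Lem. 2.1 all vertices lie in $\Delta$.

From $[z,a,a']=[z,b',b]=0$ and $[z,a',b']=1/5$ we get
$$a'=(\lambda,0),\qquad b'=(0,\mu),\qquad \lambda\mu=1/5,\qquad 0<\lambda,\mu\le1.$$
Since $[a,b,c]=0$, the point $c$ lies on the segment $ab$. It is not an endpoint, because $[y,a,c]$ and $[x,c,b]$ are positive. For the same reason, $y\ne a$ and $x\ne b$. Since $[b',a',c']=0$, the point $c'$ lies on the segment $a'b'$.

*Case 1: $\lambda<1$ and $\mu<1$.* From $[y,a',a]=[x,b,b']=0$, the point $y$ lies on the segment $za$, and $x$ lies on $zb$. The segments $a'b'$ and $ab$ are disjoint, so $c\ne c'$. Since $[y,c,c']=[x,c',c]=0$, both $x$ and $y$ lie on the line $cc'$.

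This line meets $\Delta$ in the segment $cy$, which meets $zb$ only if $y=z$. Hence $x=y=z$. But then $[y,a,c]+[x,c,b]=1$, whereas this sum should be $2/5$.

*Case 2: $\lambda=1$.* Now $a'=a$ and $b'=(0,1/5)$. As before, $x$ lies on $zb$. Summing the faces around $y$ gives
$$[a,c,c']=[y,a,c]+[y,c,c']+[y,c',a]=2/5,$$
so $c'\ne a$. Since $[x,b',c']>0$, we have $c'\ne b'$, and $x$ lies strictly above $b'$.

Thus $c,c',x$ lie in the relative interiors of the three edges $ab$, $ab'$, $b'b$ of the nondegenerate triangle $abb'$. No line meets all three of these open edges. This contradicts $[x,c',c]=0$.

*Case 3: $\mu=1$.* This is the mirror image of Case 2, under $a\leftrightarrow b$, $a'\leftrightarrow b'$, $x\leftrightarrow y$.

The claim about nearby assignments follows from Lem. 2.2. ∎

In particular, there are strictly positive assignments that cannot be realized.

## 5 The Nine-Vertex Triangulation (Part II: a side outside)

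In this section the outer face is the side $(z,b',b)$, with $z=(0,0)$, $b=(1,0)$ and $b'=(0,1)$. The six inner vertices have twelve coordinates. The thirteen inner areas define a polynomial map
$$\mathcal A:\mathbb R^{12}\to H,\qquad H=\Big\{A\in\mathbb R^{13}:\sum_f A_f=1\Big\},$$
between spaces of equal dimension.

We use the following properties of the Brouwer degree [3, Ch. 1]. Let $\Omega\subset\mathbb R^{12}$ be bounded and open.

- The integer $\deg(\mathcal A,\Omega,A)$ is constant as $A$ moves along a path that avoids $\mathcal A(\partial\Omega)$.
- At a regular value, it is the sum of the signs of the Jacobian over the preimages in $\Omega$.
- If it is nonzero, then $A$ has a preimage in $\Omega$.

We evaluate the degree at one convenient assignment.

**Definition 5.1.** The *test assignment* $A^*$ gives area $1/5$ to
$$(z,a,a'),\quad(a,b,c),\quad(b',a',c'),\quad(x,b,b'),\quad(x,c',c),$$
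and area $0$ to the other eight inner faces.

Let $M$ be the map on placements that exchanges $a\leftrightarrow a'$, $b\leftrightarrow b'$, $c\leftrightarrow c'$, and swaps the two coordinates of every point. It preserves the positions of the outer vertices. The next two lemmas are proved in Appendix B.

**Lemma 5.2.** *Exactly two placements have areas $A^*$. One is the placement $P$ given by*
$$a=c'=y=\left(\tfrac25,0\right),\quad a'=\left(0,\tfrac12\right),\quad x=\left(\tfrac2{15},\tfrac23\right),\quad c=\left(\tfrac{17}{30},\tfrac13\right),$$
*and the other is $MP$.*

**Lemma 5.3.** *The derivative of $\mathcal A$ at $P$ is invertible.*

The two solutions could still cancel in the degree. The following lemma shows that they do not.

**Lemma 5.4.** *The Jacobian determinants of $\mathcal A$ at $P$ and at $MP$ are equal.*

*Proof.* The exchange of vertices reverses the orientation of every face, and the reflection restores it. Therefore $\mathcal A\circ M=\Pi\circ\mathcal A$, where $\Pi$ is the induced permutation of the inner faces.

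The map $M$ permutes blocks of two coordinates and reflects each of the six blocks, so $\det M=1$.

The permutation $\Pi$ fixes the five inner sides. It exchanges the two bases, and it exchanges the two caps at each of $x,y,z$. It is thus a product of four transpositions, and has determinant $1$ on $\mathbb R^{13}$. Since it preserves the sum of the coordinates, it also has determinant $1$ on $H$. The chain rule gives the claim. ∎

**Theorem 5.5.** *With a side as its outer face, $F$ is area-universal.*

*Proof.* Let $\Omega$ consist of the placements whose inner vertices lie in a fixed open disc containing $\Delta$. Let $A\in H$ be positive, and consider the segment from $A$ to $A^*$.

Every assignment on this segment other than $A^*$ is positive. By Lem. 2.1, its preimages have all their vertices in $\Delta$. The same holds for $A^*$, by Lem. 5.2. The segment therefore avoids $\mathcal A(\partial\Omega)$, and Lemmas 5.2–5.4 give
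$$\deg(\mathcal A,\Omega,A)=\deg(\mathcal A,\Omega,A^*)=\pm2.$$
Hence some placement has areas $A$, and by Lem. 2.1 it is a drawing. Assignments with zero entries follow from Lem. 2.2. ∎

The parity in Lem. 5.4 is where the outer face enters. With a cap outside, the corresponding mirror symmetry acts on the inner faces by five transpositions, so mirror-image solutions have opposite signs.

## 6 Final Results

Theorems 4.1 and 5.5 together answer Kleist's question.

**Theorem 6.1.** *Area-universality is not a property of planar graphs. The 4-connected triangulation $F$ has both an area-universal embedding and an embedding that is not area-universal.*

**Corollary 6.2.** *For every $n\ge9$, some maximal planar graph with $n$ vertices has embeddings of both kinds.*

*Proof.* Starting from $F$, repeatedly insert a vertex of degree three in a face that is inner in both embeddings. Such a vertex can split its triangle in any proportions, so area-universality is preserved. An unrealizable assignment stays unrealizable when the area of that triangle is divided among its three parts. ∎

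If one face is a quadrilateral, the dependence on the outer face can be much stronger. A *lens* is a quadrilateral $(u,p,v,q)$ with two interior vertices $s,t$, divided into the six triangles
$$(u,p,s),\quad(u,s,q),\quad(p,t,s),\quad(s,t,q),\quad(p,v,t),\quad(t,v,q).$$
Let $G_k$ consist of $k$ lenses with boundaries $(u,p_{i-1},v,p_i)$, for $i=1,\dots,k$. It has $6k$ triangular faces and one quadrilateral face, with corners $u,p_0,v,p_k$. It is 3-connected, since its faces are cycles and only one of them is not a triangle.

**Theorem 6.3.** *For $k\ge3$, the graph $G_k$ is area-universal if and only if its outer face is the quadrilateral. In that case, positive assignments can force the convex hull of the drawing to have arbitrarily large area relative to the sum of the face areas.*

The proof is in Appendix C. Two lenses can force the drawing to be a long, thin chevron. This is possible when the boundary is a quadrilateral, but not inside a triangle.

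Dobbins et al. [4] remark that all known graphs that are not area-universal are triangulations or contain one that is not. The graphs $G_k$ with a triangular outer face are examples of a different kind. Every triangle of $G_k$ is a face, so $G_k$ contains no triangulation with more than three vertices.

## 7 A Worked Example

The placement $P$ of Lem. 5.2 can be checked by hand. Its five nondegenerate faces tile $\Delta$:

| Face | Area |
|---|---|
| $(z,a,a')$ | $(\tfrac25,0)\times(0,\tfrac12)=\tfrac15$ |
| $(b',a',c')$ | $(0,-\tfrac12)\times(\tfrac25,-1)=\tfrac15$ |
| $(x,b,b')$ | $(\tfrac{13}{15},-\tfrac23)\times(-\tfrac2{15},\tfrac13)=\tfrac15$ |
| $(x,c',c)$ | $(\tfrac4{15},-\tfrac23)\times(\tfrac{13}{30},-\tfrac13)=\tfrac15$ |
| $(a,b,c)$ | $(\tfrac35,0)\times(\tfrac16,\tfrac13)=\tfrac15$ |

The four faces at $y$ vanish because $y=a=c'$. The other four vanish because $a$ lies on $zb$, $a'$ on $zb'$, $x$ on $b'c'$, and $c$ on $xb$.

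## 8 Conclusion and Open Questions

Area-universality belongs to the plane graph, and not to the planar graph, even for 4-connected triangulations. Any characterization of area-universal triangulations must therefore take the outer face into account.

We have not decided whether $F$ is area-universal when its outer face is a base, nor whether nine is the least number of vertices in an example. It would also be interesting to know whether a large triangulation can be area-universal for exactly one outer face, as $G_k$ is.

## Appendix A

**Proof of Lemma 2.1.** Take a point that lies on no edge. A face has winding number $1$ about this point if it has positive area and covers the point, and $0$ otherwise. Inner edges cancel in the sum over faces. Hence the number of faces covering the point equals the winding number of the boundary. This number vanishes outside $\Delta$, which proves (1).

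In (2), the same count shows that such a point is covered at most once. Extend the placement affinely over each face. The two faces at an inner edge lie on opposite sides of it, and the faces at an inner vertex turn through a positive multiple of $2\pi$. The extension is therefore open at every interior point of the disc.

Suppose that two distinct points have the same image. They are not both on the boundary, since the boundary is simple. Disjoint small neighborhoods of the two points then have images that overlap in positive area, contradicting the count. So the extension is an orientation-preserving embedding. ∎

**Proof of Lemma 2.2.** The limits of drawings with outer triangle $\Delta$ form a compact set of placements. The realizable assignments are its image under a continuous map. ∎

## Appendix B

**Proof of Lemma 5.2.** Consider a placement with areas $A^*$. Every vertex other than $y$ lies on a face of positive area, and hence in $\Delta$. The three inner faces at $z$ give
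$$a=(\lambda,0),\qquad a'=(0,\mu),\qquad\lambda\mu=1/5.$$
Both bases have positive area, so $0<\lambda,\mu<1$.

The four faces at $y$ have area zero. We claim that $a=c'$, or $c=a'$, or the points $a,c,c',a'$ are collinear. If $y$ coincides with none of its neighbors, then consecutive neighbors lie on a common line through $y$, so all four are collinear. If $y=a$, then $[a,c,c']=[a,c',a']=0$, so either $c'=a$ or all four lie on the line $ac'$. The other coincidences are symmetric.

*The collinear case is impossible.* Since $[x,b,b']>0$ and $[x,c,b]=[x,b',c']=0$, we may write
$$c=x+\pi(b-x),\qquad c'=x+\rho(b'-x).$$
Then $[x,c',c]=-\pi\rho\,[x,b,b']$, so $\pi\rho=-1$. By symmetry, assume that $\pi>0>\rho$. As $x,c\in\Delta$ and $b$ is a corner of $\Delta$, we have $\pi\le1$.

Let $h$ be an affine function that vanishes on the line $aa'$ and is positive at $b$ and $b'$. It vanishes at $c$ and $c'$, so
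$$(1-\pi)h(x)+\pi h(b)=0,\qquad(1-\rho)h(x)+\rho h(b')=0.$$
The first equation forces $h(x)<0$, and the second forces $h(x)>0$.

*The case $a=c'$.* Here $[b',a',c']=\lambda(1-\mu)=1/5$, so $\lambda=2/5$ and $\mu=1/2$. The remaining vertices are determined in turn:

- $[x,b',c']=0$ and $[x,b,b']=1/5$ give $x=(2/15,2/3)$;
- $[x,c,b]=0$ and $[a,b,c]=1/5$ give $c=(17/30,1/3)$;
- $y$ lies on the distinct lines $ac$ and $aa'$, so $y=a$.

This is $P$, and Sec. 7 verifies that it has areas $A^*$. The case $c=a'$ is the mirror image, and gives $MP\ne P$. ∎

**Proof of Lemma 5.3.** Suppose that velocities $\dot a,\dot a',\dot c,\dot c',\dot x,\dot y$ at $P$ preserve all areas to first order. We show that they vanish.

At $P$ we have $y=a=c'$, and the vectors $c-a$ and $a'-a$ are independent. Differentiating $[y,a,c]$ and $[y,a',a]$ shows that $\dot a-\dot y$ is parallel to both vectors, so $\dot a=\dot y$. In the same way, $[y,c,c']$ and $[y,c',a']$ give $\dot c'=\dot y$.

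We may thus identify $c'$ with $a$ to first order. Then
$$[z,a,a']+[z,a',b']+[b',a',a]=[z,a,b']$$
is stationary, and so is $[z,b,a]$. These are the two coordinates of $a$, so $\dot a=\dot c'=\dot y=0$.

Each remaining vertex now lies on two faces whose opposite edges are stationary and not parallel. In order, we use $(z,a,a')$ and $(z,a',b')$ for $a'$, then $(x,b,b')$ and $(x,b',c')$ for $x$, and finally $(a,b,c)$ and $(x,c,b)$ for $c$. Hence $\dot a'=\dot x=\dot c=0$. ∎

## Appendix C: Lenses

Let $A_1,\dots,A_6$ be the areas of the faces of a lens, in the order listed in Sec. 6. Put $A=\sum_jA_j$ and $S=A_3+A_4$, and define
$$\theta=[u,p,v],\quad U=[u,p,q],\quad W=[p,v,q],\quad\xi=[s,p,q],\quad\eta=[p,t,q].$$
Additivity of signed area gives
$$\xi+\eta=S,\quad U=\xi+A_1+A_2,\quad W=\eta+A_5+A_6,\quad[u,q,v]=\theta-A.\tag{1}$$
With $p$ as the origin, Cramer's rule gives
$$Us=\xi u+A_1q,\qquad Wt=\eta v+A_5q.\tag{2}$$
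Taking the cross product of these two vectors, and using $A_3=t\times s$, we obtain
$$\xi\eta\,\theta+\eta WA_1+\xi UA_5-A_3UW=0.\tag{3}$$

**Lemma C.1.** *Let $0<\delta\le1/2$ and $e=\pm1/2$. Suppose that a lens has $A_1=A_2=A_5=A_6=1$, $A_3=\delta(1+e)$ and $A_4=\delta(1-e)$. Let $\varphi$ be the mean of $[u,p,v]$ and $[u,q,v]$. Then $\varphi\notin[\delta/2,\,2/\delta]$ if $e=1/2$, and $\varphi\notin[-2/\delta,\,-\delta/2]$ if $e=-1/2$.*

*Proof.* Put $m=2+\delta$ and $\xi=\delta+r$. By (1), we have $\eta=\delta-r$, $U=m+r$, $W=m-r$ and $\theta=\varphi+m$. Equation (3) becomes
$$(\varphi-\delta e)\,r^2=\delta\,(\delta\varphi-em^2).$$
If $e=1/2$ and $\delta/2\le\varphi\le2/\delta$, then the left side is nonnegative, while the right side is negative because $m>2$. The other case is symmetric. ∎

**Lemma C.2.** *Let $A_1,\dots,A_6>0$, and let $u,p,v$ be placed with $\theta<0$. Suppose that $\theta<-2A^2/S$, or that $A_1A_4=A_2A_3$. Then $q,s,t$ can be placed so that the lens has these areas, $p$ is interior to the triangle $uvq$, and*
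$$|q-p|\le\frac{A}{|\theta|}\max\big(|u-p|,|v-p|\big).$$

*Proof.* Using (1), regard the left side of (3) as a function $g(\xi)$. We first find a root at which $U,W>0$.

If $A_1A_4=A_2A_3$, then $g(0)=W(A_1A_4-A_2A_3)=0$, and $\xi=0$ is such a root. Otherwise, at $\xi=-A_1-A_2$ we have $U=0$, so $g=\xi\eta\theta+\eta WA_1>0$. On the other hand,
$$g(S/2)\le S^2\theta/4+SA^2/2<0.$$
There is a root between these two values of $\xi$, and it has $U,W>0$.

With $p$ as the origin, put $q=(Wu+Uv)/\theta$, and define $s,t$ by (2). Then $q\times u=U$ and $v\times q=W$. Equations (2) give the areas $A_1,A_5,\xi,\eta$, equation (3) gives $A_3$, and (1) gives the rest. Since $|\theta|q+Wu+Uv=0$, the point $p$ is interior to $uvq$. The bound follows from $U+W=A$. ∎

**Proof of Theorem 6.3.** *The quadrilateral outside.* Take a nonnegative assignment. For $0<\varepsilon\le1$, make it positive as follows. In a lens with $S>0$, add $\varepsilon$ to all six areas. In a lens with $S=0$, add $\varepsilon$ to $A_1,A_2,A_5,A_6$, and then set $A_3=\varepsilon A_1$ and $A_4=\varepsilon A_2$.

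Fix $u,p_0,v$, independently of $\varepsilon$, so that $[u,p_0,v]$ is negative and is less than $-2(A+6)^2/S$ for every original lens with $S>0$. By (1), the numbers $[u,p_i,v]$ decrease with $i$. We can therefore apply Lem. C.2 to each lens in turn.

The triangles $uvp_i$ are nested, so the boundary $(u,p_0,v,p_k)$ is a simple polygon. By Lem. 2.1, we obtain a drawing. The bound in Lem. C.2 keeps these drawings bounded as $\varepsilon\to0$, so a subsequence converges to a realization. If the original assignment is positive, the same construction applies without perturbation and gives a drawing.

*Forcing a large triangle.* For any choice of outer face, since $k\ge3$, there are two lenses that do not contain it. Order them cyclically around $u$, starting from the outer face. Give the first the areas of Lem. C.1 with $e=1/2$, and the second those with $e=-1/2$. Give every other inner face area $1$. The total area is at most $6k-2$.

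Let $\varphi$ and $\varphi'$ be the corresponding means in a realization. The quantity $[u,p_i,v]$ drops by the area of each lens or inner quadrilateral crossed, so $\varphi-\varphi'>4$. If $|\varphi|$ and $|\varphi'|$ were both at most $2/\delta$, then Lem. C.1 would give $\varphi<\delta/2$ and $\varphi'>-\delta/2$, a contradiction. Hence
$$|[u,p_i,v]|>2/\delta\quad\text{for some }i.$$

With the quadrilateral outside, letting $\delta\to0$ proves the claim about the convex hull. With a triangle outside, all vertices lie in that triangle, whose area is at most $6k-2$. Taking $\delta=1/(3k)$ then gives a positive assignment that cannot be realized. ∎
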